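\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\id{\mathrm{id}}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}

\begin{document}

\title{Time rigidity of type III $E_0$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an $E_0$-semigroup of type III is never cocycle conjugate to a
non-trivial time rescaling of itself. Thus every single example of type III
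produces a continuum of them. This follows from a characterization of type III:
there is no non-zero local completely positive map from the algebra of an
interval to that of a shorter interval. We also show that an $E_0$-semigroup is
of type III if and only if one of its local von Neumann algebras is a type III
factor, and that it is of type I if and only if all of them are type I factors.
\end{abstract}
\maketitle

\section{Introduction}
Weakly continuous one-parameter semigroups of unital endomorphisms of $\B(H)$,
known as $E_0$-semigroups, are divided into three types according to their
supply of units, that is, of intertwining semigroups of isometries.
Those of type I were classified by Arveson \cite{A1}.
Those of type III have no unit at all. Since the standard tools of the theory
start from a unit, our knowledge of them comes largely from particular
constructions. Background can be found in \cite{A3} and \cite{I2}.

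Powers \cite{P} found the first example of type III in 1987.
It remained essentially the only one until Tsirelson \cite{T2} obtained
uncountably many cocycle conjugacy classes from off white noises
(see also \cite{BS}).
Izumi \cite{I1} described Tsirelson's examples by Hilbert-Schmidt perturbations
of the shift semigroup and introduced a new family of such perturbations.
Izumi and Srinivasan found uncountably many classes in this family \cite{IS1},
and later among the Toeplitz CAR flows \cite{IS2}, to which Powers' example
belongs. Their invariant is the type of the local von Neumann algebra $\cA(U)$
of an open set $U\subset(0,\infty)$. In all these works the examples are
separated by estimates for quasi-free states. More recently,
Floricel \cite{F} constructed examples of type III from random sets.

In this paper we show that two phenomena seen in these families, a continuum
of classes and local algebras of type III, come with \emph{every}
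$E_0$-semigroup of type III.
For $\lambda>0$, let $\alpha^{(\lambda)}=\{\alpha_{\lambda t}\}_{t\geq0}$.
We prove the following for an arbitrary $\alpha$ of type III:
\begin{itemize}
\item[(R1)] The semigroups $\alpha^{(\lambda)}$, $\lambda>0$, are mutually
non cocycle conjugate.
\item[(R2)] A unitary that permutes the subfactors $\alpha_t(\B(H))$,
$t\geq 0$, normalizes each of them.
\item[(R3)] There is a bounded open set $U$ such that $\cA(U)$ is a factor of
type III.
\end{itemize}
By (R1), Powers' original example already gives a continuum of classes when it
is run at different speeds. The same argument applies to any family that is
closed under rescaling and has one member of type III.
By (R2), the chain of ranges determines its own parameterization up to a
constant factor. Both statements fail for the CCR flows and for some examples
of type II.

We derive (R1) and (R2) from our main result, Theorem \ref{main}. It says that
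$\alpha$ is of type III if and only if, for $b<a$, no non-zero normal completely
positive map from $\cA(0,a)$ to $\cA(0,b)$ factorizes at every instant along an
increasing homeomorphism $[0,a]\to[0,b]$.
No regularity of the homeomorphism, and no compatibility with translations, is
required. The proof occupies Sections 3 and 4.
Every $E_0$-semigroup has intertwining isometries $\Omega_t$ that behave like a
unit up to an error tending to 0 with $t$, although no rate is available.
We measure how well a map that compresses time can preserve $\Omega_t$.
This quantity is bounded by its own square up to a small error, and it drops
only slightly when the compression is doubled. Hence it stays close to 1 for
arbitrarily strong compression. In the limit we obtain a decomposable vector,
and Arveson's theorem \cite{A2} provides a unit.

In Section 5 we prove (R3), and we show that the local algebras tell all three
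types apart (Theorem \ref{types}). It is known that a unit rules out local
factors of type III (cf.\ \cite{IS1}, \cite[Section 2.2]{IS2}); the point here
is the converse. The closest general results are those of Araki and Woods
\cite{AW}, Tsirelson \cite{T3}, and Vidmar \cite{V}, which deduce a product
structure from the completeness of a Boolean algebra of type I factors or of
$\sigma$-fields. Our argument uses the product test of Harrow and Montanaro
\cite{HM} and, for type II, the random sets of Tsirelson and Liebscher \cite{L}.
Section 6 contains applications to the examples of \cite{I1} and \cite{P}, and
examples showing that the main theorem is sharp.

\section{Preliminaries}
All Hilbert spaces are separable, and a vector of norm 1 is called normalized.
Let $\alpha$ be an $E_0$-semigroup acting on $\B(H)$.
Its product system consists of the Hilbert spaces
$$E(t)=\{v\in\B(H);\;\alpha_t(x)v=vx,\ \forall x\in\B(H)\},\qquad
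\inpr{v}{w}1=w^*v.$$
Multiplication gives identifications $E(s)\otimes E(t)=E(s+t)$ and
$E(t)\otimes H=H$, and under the latter $\alpha_t(x)=1\otimes x$.
Cocycle conjugate $E_0$-semigroups have isomorphic product systems, and the
product system of a tensor product is the tensor product of the product systems
\cite{A3}.

By a unit we mean a strongly continuous semigroup of isometries $u_t\in E(t)$.
We say that $\alpha$ is spatial if it has a unit, and of type III otherwise.
A spatial $\alpha$ is of type I if products of units span every $E(t)$, and of
type II otherwise. Semigroups of automorphisms are counted as type I.

For $0\leq s<t<\infty$ and a bounded open set $U\subset(0,\infty)$, we set
$$\cA(s,t)=\alpha_s(\B(H))\cap\alpha_t(\B(H))',\qquad
\cA(U)=\bigvee_{(s,t)\subset U}\cA(s,t).$$
In the factorization $H=E(s)\otimes E(t-s)\otimes H$ we have
$\cA(s,t)=1\otimes\B(E(t-s))\otimes1$.
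We identify $\cA(0,a)$ with $\B(E(a))$.

We use two elementary facts about simple tensors.
First, a non-zero vector of $K_1\otimes K_2\otimes K_3$ that is a simple tensor
for both bracketings is of the form $\xi_1\otimes\xi_2\otimes\xi_3$, as one sees
by applying a functional to the last factor.
Second, the map $(\xi,\eta)\mapsto\xi\otimes\eta$ is jointly weakly continuous
on bounded sets, and so the simple tensors of norm at most 1 form a weakly
compact set. Both facts also hold for bounded operators, with the weak operator
topology.

A non-zero vector of $E(a)$ is \emph{decomposable} if it is a simple tensor in
$E(s)\otimes E(a-s)$ for every $0<s<a$. Arveson \cite{A2},
\cite[Chapter 6]{A3} proved that a product system whose fibers are spanned by
decomposable vectors is of type I. We need the following known consequence.

\begin{lemma}\label{arveson}
If $E(a)$ contains a decomposable vector for some $a>0$, then $\alpha$ is
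spatial.
\end{lemma}

\begin{proof}
Let $D(t)$ be the closed span of the decomposable vectors in $E(t)$.
Products and factors of decomposable vectors are decomposable, and so
$D(s+t)=D(s)\otimes D(t)$ and $D(t)\neq\{0\}$ for all $s,t>0$.
The projection of $H$ onto $D(t)\otimes H$ decreases with $t$, and hence it is a
Borel function of $t$. Thus $D$ is a product subsystem. Its fibers are either
all one dimensional or all infinite dimensional. In the first case it is the
trivial product system \cite[Chapter 3]{A3}, and in the second case Arveson's
theorem applies. In both cases it has a unit.
\end{proof}

In the absence of a unit, the following elementary substitute is available.

\begin{lemma}\label{approx}
There exist normalized vectors $\Omega_t\in E(t)$, $t>0$, converging to $1$ in
the strong operator topology as $t\to+0$. For any such family, the following
hold.
\begin{itemize}
\item[$(1)$] The quantity
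$\delta(r)=\sup\{\|\Omega_s\Omega_t-\Omega_{s+t}\|;\;s+t\leq r\}$ tends to $0$
as $r\to+0$.
\item[$(2)$] Let $p_{s,t}=\alpha_s(\Omega_{t-s}\Omega_{t-s}^*)$, which is a
minimal projection of $\cA(s,t)$. For every normal positive functional $\psi$ on
$\cA(0,a)$,
$$\sup\{\psi(1-p_{s,t});\;0\leq s<t\leq a,\ t-s\leq r\}\to0,\quad(r\to+0).$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta\in H$ be normalized and let $e$ be the projection onto $\C\zeta$.
The range of $\alpha_t(e)$ is $E(t)\zeta$, and so $\alpha_t(e)\zeta=v_t\zeta$
with $v_t\in E(t)$. We have $v_t\zeta\to\zeta$ and
$\|v_t\|=\|v_t\zeta\|\to1$. Let $\Omega_t=v_t/\|v_t\|$, taking any normalized
vector if $v_t=0$. Then
$\Omega_tx\zeta=\alpha_t(x)\Omega_t\zeta\to x\zeta$ for every $x\in\B(H)$,
which shows $\Omega_t\to1$.

(1) Since $\|v\|=\|v\zeta\|$ for $v\in E(s+t)$, we have
$$\|\Omega_s\Omega_t-\Omega_{s+t}\|\leq\|\Omega_t\zeta-\zeta\|
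+\|\Omega_s\zeta-\zeta\|+\|\Omega_{s+t}\zeta-\zeta\|.$$

(2) Extend $\psi$ to a normal functional on $\B(H)$. A weakly continuous
semigroup on a Banach space is strongly continuous \cite[p.233]{Y}, and so
$\{\psi\circ\alpha_s\}_{0\leq s\leq a}$ is a norm compact subset of the predual.
The projections $1-\Omega_r\Omega_r^*$ tend to 0 $\sigma$-weakly, and hence
uniformly on this set.
\end{proof}

We fix such a family. We denote by $p_t\in\B(E(t))$ the projection $p_{0,t}$
onto $\C\Omega_t$, and by $\omega_t$ the vector state of $\B(E(t))$ given by
$\Omega_t$.

\section{Decomposable maps}
By a \emph{time change} we mean an increasing homeomorphism
$h:[0,a]\to[0,b]$ with $a,b>0$. A normal completely positive map
$\Phi:\B(E(a))\to\B(E(b))$ is \emph{decomposable along} $h$ if for every $0<s<a$
we have $\Phi=\Phi'\otimes\Phi''$ with normal completely positive maps
$$\Phi':\B(E(s))\to\B(E(h(s))),\qquad \Phi'':\B(E(a-s))\to\B(E(b-h(s))).$$
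For example, a normal unital $*$-homomorphism $\pi:\cA(0,a)\to\cA(0,b)$ with
$\pi(\cA(s,t))\subset\cA(h(s),h(t))$ for all $s<t$ is decomposable along $h$.
If there is an isomorphism $\pi$ for which all these inclusions are equalities,
we say that $h$ is \emph{implemented}.

Let $\cD(a,b)$ be the set of contractive maps from $\B(E(a))$ to $\B(E(b))$ that
are decomposable along some time change, the zero map included.
Composing and concatenating time changes, we see that
$$\cD(s,t)\circ\cD(r,s)\subset\cD(r,t),\qquad
\cD(s_1,t_1)\otimes\cD(s_2,t_2)\subset\cD(s_1+s_2,t_1+t_2).$$

\begin{lemma}\label{factors}
Let $\Phi$ be decomposable along $h$ with $\|\Phi\|=1$. There is a unique family
of normal completely positive maps
$$\Phi_{s,t}:\B(E(t-s))\to\B(E(h(t)-h(s))),\quad 0\leq s<t\leq a,$$
of norm $1$ such that $\Phi_{0,a}=\Phi$ and
$\Phi_{r,t}=\Phi_{r,s}\otimes\Phi_{s,t}$ for $r<s<t$.
In particular, $\Phi_{s,t}\in\cD(t-s,h(t)-h(s))$.
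\end{lemma}

\begin{proof}
Let $\Phi=\Phi'\otimes\Phi''$ be a factorization at $s$, and choose a normal
state $\psi$ with $c=\psi(\Phi''(1))>0$. Then
$$\Phi'(x)=c^{-1}(\id\otimes\psi)(\Phi(x\otimes1)).$$
This formula determines $\Phi'$ up to a positive scalar, and it shows that
$\Phi'$ inherits the factorization of $\Phi$ at every point of $(0,s)$.
The same applies to $\Phi''$. Hence $\Phi$ factorizes along every finite
partition of $[0,a]$. The norm of a completely positive map is attained at 1,
and so it is multiplicative under tensor products. The factors can therefore be
taken to have norm 1. They are then unique, and hence compatible with
refinement of the partition.
\end{proof}

For $\Phi\in\cD(a,b)$, we set
$$F(\Phi)=\omega_b(\Phi(p_a))\in[0,1].$$

\begin{lemma}\label{calculus}
$(1)$ For $\Phi\in\cD(r,s)$ and $\Psi\in\cD(s,t)$,
$$F(\Psi\circ\Phi)\geq F(\Phi)-3\sqrt{1-F(\Psi)},\qquad
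F(\Psi\circ\Phi)\geq F(\Psi)-3\sqrt{1-F(\Phi)}.$$
$(2)$ For $\Phi_i\in\cD(s_i,t_i)$ with $s_1+s_2\leq r$ and $t_1+t_2\leq r$,
$$|F(\Phi_1\otimes\Phi_2)-F(\Phi_1)F(\Phi_2)|\leq4\delta(r).$$
\end{lemma}

\begin{proof}
(1) Let $\psi=\omega_t\circ\Psi$, $x=\Phi(p_r)$, and $p=p_s$. Then
$\psi(1)\leq1$, $0\leq x\leq1$, and
$$\psi(x)=F(\Psi\circ\Phi),\qquad\psi(p)=F(\Psi),\qquad pxp=F(\Phi)p.$$
Since $x-pxp=(1-p)x+px(1-p)$, the Schwarz inequality gives
$$\psi(x)\geq F(\Phi)F(\Psi)-2\sqrt{1-F(\Psi)},$$
which implies the first inequality. For $y=1-x$ we have
$\|yp\|^2\leq\|pyp\|=1-F(\Phi)$, and so
$$y=(1-p)y(1-p)+py+(1-p)yp\leq1-p+2\sqrt{1-F(\Phi)}.$$
Thus $x\geq p-2\sqrt{1-F(\Phi)}$, and applying $\psi$ gives the second
inequality.

(2) We have
$$F(\Phi_1)F(\Phi_2)=(\omega_{t_1}\otimes\omega_{t_2})
\big((\Phi_1\otimes\Phi_2)(p_{s_1}\otimes p_{s_2})\big),$$
and each of $\|\omega_{t_1}\otimes\omega_{t_2}-\omega_{t_1+t_2}\|$ and
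$\|p_{s_1}\otimes p_{s_2}-p_{s_1+s_2}\|$ is at most $2\delta(r)$.
\end{proof}

\begin{lemma}\label{local}
For $\Phi$ as in Lemma \ref{factors},
$$\inf\{F(\Phi_{s,t});\;0<t-s\leq r\}\to1,\quad(r\to+0).$$
\end{lemma}

\begin{proof}
Let $q=p_{h(s),h(t)}\in\B(E(b))$. Then
$$q\Phi(p_{s,t})q=F(\Phi_{s,t})\,
\Phi_{0,s}(1)\otimes p_{h(t)-h(s)}\otimes\Phi_{t,a}(1),$$
where an outer factor is omitted if $s=0$ or $t=a$. This operator has norm
$F(\Phi_{s,t})$. Hence for normalized $\eta\in E(b)$,
$$F(\Phi_{s,t})\geq\inpr{\Phi(p_{s,t})\eta}{\eta}-2\|q\eta-\eta\|.$$
By Lemma \ref{approx},(2), the normality of $\Phi$, and the uniform continuity
of $h$, the right-hand side tends to $\inpr{\Phi(1)\eta}{\eta}$ as $t-s\to0$,
uniformly in $s$. The supremum of this limit over $\eta$ is $\|\Phi\|=1$.
\end{proof}

\section{Rigidity}
We introduce the function
$$f(s,t)=\sup\{F(\Phi);\;\Phi\in\cD(s,t)\},\quad s,t>0.$$
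Clearly $f(s,s)=1$, and Lemma \ref{calculus},(1) gives
\begin{align}
f(r,t)&\geq f(r,s)-3\sqrt{1-f(s,t)},\label{after}\\
f(r,t)&\geq f(s,t)-3\sqrt{1-f(r,s)}.\label{before}
\end{align}

\begin{lemma}\label{halve}
If $\cD(a,b)\neq\{0\}$ for some $b<a$, then $f(s,s/2)\to1$ as $s\to+0$.
\end{lemma}

\begin{proof}
Take $\Phi\in\cD(a,b)$ of norm 1, decomposable along $h$.
Choose a natural number $N$ with $\mu=2^{-1/N}>b/a$.
For all small $s$ we have $\lfloor a/s\rfloor\mu s\geq b$. Since $[0,a]$
contains $\lfloor a/s\rfloor$ non-overlapping intervals of length $s$, one of
them, say $[x,x+s]$, satisfies $h(x+s)-h(x)\leq\mu s$.
The continuous function
$$[0,s]\ni y\mapsto h(x+y)-h(x)+s-y$$
equals $s$ at $y=0$ and is at most $\mu s$ at $y=s$. Thus it equals $\mu s$ at
some $0<y\leq s$. For this $y$, the map
$\Phi_{x,x+y}\otimes\id_{\B(E(s-y))}$ belongs to $\cD(s,\mu s)$, and
Lemma \ref{calculus},(2) gives
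$$f(s,\mu s)\geq F(\Phi_{x,x+y})-4\delta(s).$$
By Lemma \ref{local}, we get $f(s,\mu s)\to1$. Now (\ref{after}) and induction
show $f(s,\mu^ks)\to1$ for each fixed $k$, and we take $k=N$.
\end{proof}

The errors in Lemma \ref{halve} need not be summable over dyadic scales, and so
repeated composition gives no bound for $f(s,2^{-n}s)$ that is uniform in $n$.
The next lemma, which is the main step, obtains a uniform bound in another way.

\begin{lemma}\label{gap}
Assume $f(s,s/2)\to1$ as $s\to+0$. Then there exist $s>0$, a sequence
$t_n\to+0$, and $\Psi_n\in\cD(s,t_n)$ such that $F(\Psi_n)>3/4$ for all $n$.
\end{lemma}

\begin{proof}
Let $\varepsilon=1/20$. Fix $s$ so small that $4\delta(s)\leq\varepsilon$ and
$3\sqrt{1-f(t,t/2)}\leq\varepsilon$ for all $0<t\leq s$. For $n\geq0$, set
$$x_n=\sup_{0<t\leq2^{-n}s}f(s,t),\qquad y_n=\sup_{0<t\leq2^{-n}s}f(s/2,t).$$
For $t\leq s$, the inequalities (\ref{after}) and (\ref{before}) give
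$f(s,t/2)\geq f(s,t)-\varepsilon$ and $f(s,t)\geq f(s/2,t)-\varepsilon$
respectively. Hence
\begin{equation}\label{steps}
x_{n+1}\geq x_n-\varepsilon,\qquad x_n\geq y_n-\varepsilon.
\end{equation}
By Lemma \ref{factors}, every $\Psi\in\cD(s,t)$ is the tensor product of an
element of $\cD(s/2,t')$ and an element of $\cD(s/2,t'')$ with $t'+t''=t$.
Thus Lemma \ref{calculus},(2) gives $x_n\leq y_n^2+\varepsilon$.
Since $x_n,y_n\in[0,1]$, the second inequality of (\ref{steps}) implies
$y_n^2\leq x_n^2+2\varepsilon$, and we obtain
$$x_n(1-x_n)\leq3\varepsilon<\frac{3}{16}.$$
Therefore no $x_n$ lies in $[1/4,3/4]$. As $x_0=1$, and the sequence drops by at
most $\varepsilon$ at each step, we conclude $x_n>3/4$ for all $n$.
\end{proof}

\begin{theorem}\label{main}
For an $E_0$-semigroup $\alpha$, the following conditions are equivalent:
\begin{itemize}
\item[$(1)$] $\alpha$ is of type III.
\item[$(2)$] $\cD(a,b)=\{0\}$ whenever $b<a$.
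\item[$(3)$] If a non-zero normal completely positive map from $\cA(0,a)$ to
$\cA(0,b)$ is decomposable along a time change $h$, then
$h(t)-h(s)\geq t-s$ for all $0\leq s<t\leq a$.
\end{itemize}
When these conditions hold, the only implemented time changes are the identity
maps.
\end{theorem}

\begin{proof}
Lemma \ref{factors} shows that (2) and (3) are equivalent. If $u$ is a unit,
the map $x\mapsto\inpr{xu_a}{u_a}1$ is a non-zero element of $\cD(a,b)$ for all
$a,b>0$. Thus (2) implies (1).

Assume that (2) fails. Lemma \ref{halve} allows us to take $s$, $t_n$, and
$\Psi_n$ as in Lemma \ref{gap}. Let $\rho_n\in\B(E(s))$ be the density operator
of $\omega_{t_n}\circ\Psi_n$. Then $\Tr\rho_n\leq1$ and
$\inpr{\rho_n\Omega_s}{\Omega_s}>3/4$. Passing to a subsequence, we may assume
that $\rho_n$ converges to some $\rho\geq0$ in the weak operator topology.
We have $\Tr\rho\leq1$ and $\rho\neq0$.

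Let $0<r<s$, and write $\Psi_n=\Psi_n'\otimes\Psi_n''$ with
$\Psi_n'\in\cD(r,t_n')$ and $\Psi_n''\in\cD(s-r,t_n'')$. Then
$$\|\omega_{t_n}\circ\Psi_n-(\omega_{t_n'}\circ\Psi_n')\otimes
(\omega_{t_n''}\circ\Psi_n'')\|\leq2\delta(t_n)\to0.$$
Hence $\rho$ is a weak limit of tensor products of positive contractions on
$E(r)$ and $E(s-r)$, and so $\rho=\rho'\otimes\rho''$ with $\rho',\rho''\geq0$.
Both factors are non-zero and of trace class.

Let $q$ be the spectral projection of $\rho$ for its largest eigenvalue.
It has finite rank, and it is the tensor product of the corresponding
projections of $\rho'$ and $\rho''$. As $r$ is arbitrary, $q$ is a tensor
product of projections along every finite partition of $[0,s]$.
Take a partition into $N$ intervals with $2^N>\operatorname{rank}q$.
Since ranks multiply, one of the $N$ factors has rank one. This factor is a
simple tensor at every interior point of its interval, and so its range is
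spanned by a decomposable vector. By Lemma \ref{arveson}, $\alpha$ is spatial.
Thus (1) implies (2).

The last statement follows from (3) applied to an implementing isomorphism and
to its inverse.
\end{proof}

\begin{cor}\label{scaling}
Let $\alpha$ be of type III and let $\lambda>\mu>0$. Then $\alpha^{(\lambda)}$
and $\alpha^{(\mu)}$ are not cocycle conjugate. More generally:
\begin{itemize}
\item[$(1)$] Every family of bounded operators $X_t:E(\lambda t)\to E(\mu t)$,
$t>0$, with $X_{s+t}=X_s\otimes X_t$ is zero. In particular, the product systems
of $\alpha^{(\lambda)}$ and $\alpha^{(\mu)}$ have no isomorphic non-zero
subsystems.
\item[$(2)$] If $\beta$ is any $E_0$-semigroup and $\gamma$ is a spatial one,
then $\alpha^{(\lambda)}\otimes\beta$ and $\alpha^{(\mu)}\otimes\gamma$ are not
cocycle conjugate.
\end{itemize}
\end{cor}

\begin{proof}
(1) The map $x\mapsto X_txX_t^*$ from $\B(E(\lambda t))$ to $\B(E(\mu t))$ is
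decomposable along the linear time change, and so it vanishes. An isomorphism of
subsystems, extended by 0 on the orthogonal complements, is such a family.
This also proves the first assertion.

(2) Suppose that $\{\theta_t\}_{t>0}$ is an isomorphism from the product system
of $\alpha^{(\lambda)}\otimes\beta$ onto that of $\alpha^{(\mu)}\otimes\gamma$.
Let $u$ be a unit of $\gamma$, and let $\psi_t$ be the vector state of $u_t$.
The maps
$$\Phi_t:\B(E(\lambda t))\to\B(E(\mu t)),\qquad
\Phi_t(x)=(\id\otimes\psi_t)(\theta_t(x\otimes1)\theta_t^*),$$
are normal, unital, and completely positive, and
$\Phi_{s+t}=\Phi_s\otimes\Phi_t$. Thus $0\neq\Phi_1\in\cD(\lambda,\mu)$, which
is a contradiction.
\end{proof}

\begin{cor}\label{clock}
Let $\alpha$ be of type III and let $\beta$ be an $E_0$-semigroup acting on
$\B(K)$. Assume that a unitary $V:H\to K$ carries the set
$\{\alpha_t(\B(H));\;t\geq0\}$ onto the set $\{\beta_t(\B(K));\;t\geq0\}$.
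Then there is a constant $c>0$, independent of $V$, such that
$$V\alpha_t(\B(H))V^*=\beta_{ct}(\B(K)),\quad\forall t\geq0.$$
In particular, $c=1$ when $\beta=\alpha$.
\end{cor}

\begin{proof}
Neither semigroup consists of automorphisms, and so both chains are strictly
decreasing. Hence $V\alpha_t(\B(H))V^*=\beta_{h(t)}(\B(K))$ for an increasing
bijection $h$ of $[0,\infty)$. Let $V_1$ and $h_1$ be another such pair,
possibly the same one. For $y\geq0$ and $l>0$, put $s=h^{-1}(y)$ and
$t=h^{-1}(y+l)$. The composition
$$\Ad V_1^*\circ\beta_y^{-1}\circ\Ad V\circ\alpha_s$$
is an isomorphism from $\cA(0,t-s)$ onto $\cA(0,h_1^{-1}(l))$ implementing a
time change. Theorem \ref{main} gives
$h^{-1}(y+l)-h^{-1}(y)=h_1^{-1}(l)$. Setting $y=0$ we get $h=h_1$.
It follows that $h^{-1}$ is additive and increasing, and hence linear.
\end{proof}

\section{Local algebras}
For a normalized vector $\xi\in K_1\otimes\dots\otimes K_n$ and
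$S\subset\{1,\dots,n\}$, let $\rho_S$ be the density operator of the restriction
of the vector state of $\xi$ to $\bigotimes_{j\in S}\B(K_j)$. We set
$$m(\xi)=\sup\{|\inpr{\xi}{\xi_1\otimes\dots\otimes\xi_n}|^2;\;
\xi_j\in K_j,\ \|\xi_j\|=1\}.$$
An estimate of the following kind, independent of $n$, is due to Harrow and
Montanaro \cite{HM}. We include a proof that follows Soleimanifar and Wright
\cite{SW} and is valid in infinite dimensions.

\begin{lemma}\label{test}
With the above notation,
$$\frac{1}{2^n}\sum_{S}\Tr\rho_S^2\leq\frac{3+m(\xi)}{4}.$$
\end{lemma}

\begin{proof}
Let $\Sigma_j$ be the unitary on $(K_1\otimes\dots\otimes K_n)^{\otimes2}$
exchanging the two copies of $K_j$. Then
\begin{equation}\label{swap}
\Tr\rho_S^2=\Big\langle\prod_{j\in S}\Sigma_j(\xi\otimes\xi),
\xi\otimes\xi\Big\rangle.
\end{equation}
Thus the left-hand side of the statement is $\|\Pi(\xi\otimes\xi)\|^2$, where
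$\Pi$ is the projection $\prod_j(1+\Sigma_j)/2$. We use induction on $n$, the
case $n=1$ being trivial. Let $\xi=\sum_i\sqrt{\lambda_i}\,a_i\otimes b_i$ be
the Schmidt decomposition with $a_i\in K_1$ and
$\lambda_1\geq\lambda_2\geq\cdots$. Then
$$\frac{1+\Sigma_1}{2}(\xi\otimes\xi)
=\sum_i\lambda_i(a_i\otimes a_i)\otimes(b_i\otimes b_i)
+\sum_{i<j}\sqrt{\lambda_i\lambda_j}\,a_{ij}\otimes b_{ij},$$
where $a_{ij}=(a_i\otimes a_j+a_j\otimes a_i)/\sqrt2$ and $b_{ij}$ is defined in
the same way. The vectors $a_i\otimes a_i$ and $a_{ij}$ are orthonormal.
Applying the remaining factors of $\Pi$, and using the induction hypothesis for
$b_1$ only, we get
\begin{align*}
\|\Pi(\xi\otimes\xi)\|^2
&\leq\lambda_1^2\,\frac{3+m(b_1)}{4}+\sum_{i>1}\lambda_i^2
+\sum_{i<j}\lambda_i\lambda_j\\
&=\frac{1+\sum_i\lambda_i^2}{2}-\frac{\lambda_1^2}{4}
+\frac{\lambda_1^2m(b_1)}{4}.
\end{align*}
Now use $\sum_i\lambda_i^2\leq\lambda_1$, $2\lambda_1-\lambda_1^2\leq1$, and
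$\lambda_1m(b_1)\leq m(\xi)$.
\end{proof}

If $V\subset(0,a)$ is a finite union of open intervals, then $\cA(V)$ is a type
I factor. For a given normalized $\xi\in E(a)$, we denote by $\rho_V$ the
density operator of the restriction of its vector state to $\cA(V)$.

\begin{lemma}\label{purity}
Let $\alpha$ be of type III. For every $a>0$ and every normalized $\xi\in E(a)$,
there is a finite union $V\subset(0,a)$ of open intervals with
$\Tr\rho_V^2=7/8$.
\end{lemma}

\begin{proof}
Suppose that for every finite partition $\cP$ of $[0,a]$ there is a normalized
vector $\xi_\cP$ that is a product along $\cP$ and satisfies
$|\inpr{\xi}{\xi_\cP}|\geq1/2$. Direct the partitions by refinement.
A weak cluster point of the net $\{\xi_\cP\}$ is non-zero and decomposable,
contrary to Lemma \ref{arveson}. Thus $m(\xi)\leq1/4$ for some partition.
By Lemma \ref{test}, a union $W=\bigcup_j(s_j,t_j)$ of some of its intervals
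satisfies $\Tr\rho_W^2\leq13/16<7/8$.

Let $\Sigma$ be the flip of $H\otimes H$ and let
$\Sigma(t)=(\alpha_t\otimes\alpha_t)(\Sigma)$. This is a strongly continuous
family of self-adjoint unitaries. The product $\Sigma(s)\Sigma(t)$ exchanges the
two copies of the middle factor of $H=E(s)\otimes E(t-s)\otimes H$.
Let $\zeta\in H$ be normalized and put $\eta=\xi\zeta\otimes\xi\zeta$.
As in (\ref{swap}), with $s\wedge r=\min\{s,r\}$,
$$\Tr\rho_{W\cap(0,r)}^2=\Big\langle\prod_j\Sigma(s_j\wedge r)
\Sigma(t_j\wedge r)\eta,\eta\Big\rangle.$$
This is a continuous function of $r\in[0,a]$, equal to 1 at $r=0$ and less than
$7/8$ at $r=a$. Hence it takes the value $7/8$.
\end{proof}

\begin{theorem}\label{typeIII}
Let $\alpha$ be of type III and let $a>0$. There is an open set
$U\subset(0,a)$, whose components accumulate only at $0$, such that $\cA(U)$ is
a type III factor and is an infinite tensor product of type I factors.
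\end{theorem}

\begin{proof}
Choose $a=t_0>t_1>\cdots$ tending to 0 with $\sum_n\delta(t_n)<\infty$.
For $n\geq1$, let $K_n=E(t_{n-1}-t_n)$ and $\xi_n=\Omega_{t_{n-1}-t_n}$.
Since $\|\Omega_{t_n}\xi_n-\Omega_{t_{n-1}}\|\leq\delta(t_{n-1})$, the limits
$$w_n=\lim_{k\to\infty}\Omega_{t_k}\xi_k\xi_{k-1}\cdots\xi_{n+1}\in E(t_n)$$
exist. They satisfy $w_{n-1}=w_n\xi_n$ and $\|w_n-\Omega_{t_n}\|\to0$.
Thus the maps $K_n\otimes\dots\otimes K_1\ni v\mapsto w_nv$ define an isometry
from the infinite tensor product $\bigotimes_n(K_n,\xi_n)$ into $E(a)$.
The projection onto $w_nE(a-t_n)$ is within $2\|w_n-\Omega_{t_n}\|$ of
$p_{0,t_n}$, which tends strongly to 1. Hence this isometry is a unitary.
It identifies $\B(K_n)$ with $\cA(t_n,t_{n-1})$.

Apply Lemma \ref{purity} to $\xi_n$ to get $V_n\subset(0,t_{n-1}-t_n)$ and a
density operator $\rho_n$ on $\cA(V_n)$ with $\Tr\rho_n^2=7/8$.
Let $U=\bigcup_n(t_n+V_n)$. Then $\cA(U)$ is the infinite tensor product of the
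type I factors $\cA(V_n)$ with respect to the states $\Tr(\rho_n\,\cdot)$, and
in particular it is a factor.

Let $\lambda_1\geq\lambda_2\geq\cdots$ be the non-zero eigenvalues of $\rho_n$.
From $\lambda_1^2\leq\Tr\rho_n^2\leq\lambda_1$ we get
$7/8\leq\lambda_1\leq\sqrt{7/8}$, and so $\lambda_1/\lambda_j\geq7$ for $j>1$.
Therefore
\begin{align}
\int_0^1\big(1-|\Tr\rho_n^{1+i\tau}|^2\big)d\tau
&=\sum_{j,k}\lambda_j\lambda_k\int_0^1
\Big(1-\cos\big(\tau\log\frac{\lambda_j}{\lambda_k}\big)\Big)d\tau\notag\\
&\geq2\lambda_1(1-\lambda_1)\Big(1-\frac{1}{\log7}\Big)\geq c,\label{Tset}
\end{align}
where $c>0$ does not depend on $n$.

We finish with the usual computation of Connes' invariant $T$ for infinite
tensor products \cite{C}. Suppose that $\cA(U)$ is semifinite. Reducing it by
the product of the support projections of the $\rho_n$, we get a semifinite
factor $(N,\psi)=\bigotimes_n(N_n,\Tr(\rho_n\,\cdot))$, where each $N_n$ is a
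type I factor and all the states are faithful. For each $\tau\in\R$, the modular
automorphism $\bigotimes_n\Ad\rho_n^{i\tau}$ of $\psi$ is then implemented by a
unitary $v\in N$. We have $v=\rho_n^{i\tau}v_n$ with a unitary
$v_n\in N_n'\cap N$. The $\psi$-preserving conditional expectation $\cE_n$ onto
$N_n'\cap N$ is contractive for the norm $\|x\|_\psi=\psi(x^*x)^{1/2}$, and it
fixes $N_1\otimes\dots\otimes N_{n-1}$. Hence $\|\cE_n(v)-v\|_\psi\to0$.
Since $\cE_n(v)=\Tr(\rho_n^{1+i\tau})v_n$, we obtain
$|\Tr\rho_n^{1+i\tau}|\to1$ for every $\tau$. By the bounded convergence
theorem, this contradicts (\ref{Tset}).
\end{proof}

When $\alpha$ has a unit $u$, we take $\Omega_t=u_t$. The projections $p_{s,t}$
then commute and satisfy $p_{r,s}p_{s,t}=p_{r,t}$. We write $p_I=p_{s,t}$ for
$I=(s,t)$. Fix a faithful normal state $\psi$ of $\cA(0,1)$.
We use the following result of Liebscher \cite[Chapter 3]{L}: there is a random
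closed set $Z\subset[0,1]$ such that
\begin{equation}\label{randomset}
\mathrm{Prob}(Z\cap\overline{I_j}=\emptyset,\ j=1,\dots,k)
=\psi(p_{I_1}\cdots p_{I_k})
\end{equation}
for all open intervals $I_j\subset(0,1)$, and $\alpha$ is of type I if and only
if $Z$ is finite almost surely. By Lemma \ref{approx},(2), each fixed point
belongs to $Z$ with probability 0.

\begin{theorem}\label{types}
Let $\alpha$ be an $E_0$-semigroup, and let $U$ run over the bounded open
subsets of $(0,\infty)$.
\begin{itemize}
\item[$(1)$] $\alpha$ is of type I if and only if every $\cA(U)$ is a type I
factor.
\item[$(2)$] $\alpha$ is of type II if and only if every $\cA(U)$ has a minimal
projection and some $\cA(U)$ is not a factor.
\item[$(3)$] $\alpha$ is of type III if and only if some $\cA(U)$ is a type III
factor.
\end{itemize}
\end{theorem}

\begin{proof}
The three conditions on the local algebras exclude one another, and so it is
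enough to prove the ``only if'' parts. For (3) this is Theorem \ref{typeIII}.
If $\alpha$ is of type I, then by \cite{A1} we may identify $E(a)$ with the
symmetric Fock space $e^{L^2((0,a),K)}$ for a Hilbert space $K$. For
$U\subset(0,a)$ we get $\cA(U)=\B(e^{L^2(U,K)})\otimes1$.

Let $\alpha$ be of type II, and let $I_1,I_2,\dots$ be the components of
$U\subset(0,a)$. The projection $p=\prod_np_{I_n}\in\cA(U)$ dominates $p_{0,a}$,
and so it is non-zero. We have $pxp\in\C p$ for $x$ in the algebra generated by
finitely many $\cA(I_n)$, and hence for all $x\in\cA(U)$. Thus $p$ is minimal.
The projection
\begin{equation}\label{center}
z_U=\bigvee_N\prod_{n>N}p_{I_n}
\end{equation}
dominates $p$ and commutes with every $\cA(I_n)$, and so it is a non-zero
central projection of $\cA(U)$. For $U\subset(0,1)$, Equation (\ref{randomset})
shows that $\psi(z_U)$ is the probability that $Z$ meets only finitely many
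components of $U$. It remains to find $U$ for which this is less than 1.

We condition on the event that $Z$ is infinite, which has positive probability.
Let $x$ be the least accumulation point of $Z$, and let
$Z_k=Z\cap(x-1/k,x+1/k)$. The set $Z_k$ is infinite and almost surely contains
no dyadic rational. Thus we can choose $n_k$ such that, with probability at
least $1-2^{-k}$, it meets at least $k4^k$ open dyadic intervals of length
$2^{-n_k}$. For each $k\geq1$, select each open dyadic subinterval of $(0,1)$ of
this length with probability $4^{-k}$, all choices being independent of each
other and of $Z$. Let $U$ be the union of the selected intervals.
The probability that $U\cap Z_k=\emptyset$ is at most $2^{-k}+e^{-k}$, and so
$x\in\overline{Z\cap U}$ almost surely. The probability that $x\in U$ is at most
$\sum_k4^{-k}=1/3$.

By the Fubini theorem, we can fix one $U$ such that
$x\in\overline{Z\cap U}\setminus U$ with positive probability. On this event,
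if $Z$ meets only finitely many components of $U$, then $x$ is an end point of
one of them. This has probability 0, because $x\in Z$ and there are only
countably many end points. Hence $z_U\neq1$.
\end{proof}

Theorem \ref{main} says that type III allows no time change. Type I turns out
to be the opposite extreme.

\begin{cor}
An $E_0$-semigroup is of type I if and only if every time change $h$ such that
$h$ and $h^{-1}$ are absolutely continuous is implemented.
\end{cor}

\begin{proof}
In the type I case, $h$ is implemented by the second quantization of the unitary
$g\mapsto\sqrt{(h^{-1})'}\,(g\circ h^{-1})$ from $L^2((0,a),K)$ onto
$L^2((0,b),K)$.

Conversely, assume that all such $h$ are implemented. By Theorem \ref{main},
$\alpha$ is spatial. Let $U\subset(0,1)$ be open with components $I_n$.
Define $h(t)=\int_0^tw(s)ds$ on $[0,1]$, where $w$ is a constant $c_n\in(0,1]$
on $I_n$ and $w=1$ elsewhere. Both $h$ and $h^{-1}$ are absolutely continuous.
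By Lemma \ref{approx},(2), we can choose the $c_n$ so small that
$\psi(1-p_{h(I_n)})\leq2^{-n}$. Then the projections
$q_N=\prod_{n>N}p_{h(I_n)}$ increase to 1. Each corner
$$q_N\cA(h(U))q_N=q_N\bigvee_{n\leq N}\cA(h(I_n))$$
is a factor, and so $\cA(h(U))$ is a factor. Hence $\cA(U)$, which is isomorphic
to it, is a factor. The proof of Theorem \ref{types} shows that $\alpha$ is not
of type II.
\end{proof}

\section{Examples}
Let $\{S_t\}_{t\geq0}$ be the shift semigroup of $L^2(0,\infty)$. The unitary
$D_\lambda g(x)=\sqrt{\lambda}g(\lambda x)$ satisfies
$D_\lambda S_{\lambda t}D_\lambda^*=S_t$.

\begin{example}\label{ccr}
Let $\{T_t\}_{t\geq0}$ be a $C_0$-semigroup on $L^2(0,\infty)$ preserving the
real functions, such that $T_t^*S_t=I$ and $K_t=T_t-S_t$ is a Hilbert-Schmidt
operator. By \cite[Theorem 2.3]{I1}, the formula
$\alpha_t(W(g_1+ig_2))=W(S_tg_1+iT_tg_2)$, for real $g_1$ and $g_2$, defines an
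$E_0$-semigroup, where $W$ denotes the Weyl operators.
The rescaling $\alpha^{(\lambda)}$ is conjugate to the $E_0$-semigroup obtained
from $D_\lambda T_{\lambda t}D_\lambda^*$. If $M(z)$ is the half-density
function of $\{T_t\}_{t\geq0}$, then \cite[Lemmas 3.1 and 3.3]{I1} show that the
new half-density function is $M(z/\lambda)$. Thus whenever $M$ gives type III,
the functions $M(z/\lambda)$, $\lambda>0$, give mutually non cocycle conjugate
$E_0$-semigroups.

In particular, let $\varphi$ be a real function in
$L^1_{\mathrm{loc}}[0,\infty)\cap L^2((0,\infty),(1\wedge x)dx)$ that is not
square integrable, and let $M=1-\cL[\varphi]$, where $\cL$ is the Laplace
transform. This gives type III by \cite{IS1}, and so the functions
$\lambda\varphi(\lambda x)$ give distinct classes.
If $\varphi(x)=x^{-1}(\log x^{-1})^{-2}$ near 0, then $\|K_t\|_{H.S.}^2$ is
asymptotic to $\frac13(\log t^{-1})^{-3}$ as $t\to+0$ for every $\lambda$
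\cite[Corollary 5.10]{I1}. Hence this leading term, which is related to the
invariant proposed in \cite[Remark 5.8]{I1}, does not separate these classes.
\end{example}

\begin{example}
A Toeplitz CAR flow is determined by a matrix-valued symbol $\Theta(p)$
\cite{IS2}. Conjugation by $D_\lambda$ turns the Toeplitz operator with symbol
$\Theta(p)$ into the one with symbol $\Theta(p/\lambda)$, and so the latter
symbol gives the rescaled flow. Therefore, for every symbol giving type III,
and in particular for that of Powers \cite{P}, the symbols $\Theta(p/\lambda)$
give mutually non cocycle conjugate flows.
\end{example}

\begin{example}
Let $\{P_t\}_{t\geq0}$ be a weakly continuous semigroup of normal unital
completely positive maps of $\B(K)$, and assume that it is conjugate to
$\{P_{\lambda t}\}_{t\geq0}$ for some $\lambda\neq1$. By the uniqueness of the
minimal dilation \cite{B}, \cite[Chapter 8]{A3}, its dilation $\alpha$ is
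conjugate to $\alpha^{(\lambda)}$. Thus $\alpha$ has a unit $u$.
The projection $p$ onto $K$ satisfies $p\leq\alpha_t(p)$, and so
$u_t^*K\subset K$. Hence $c_t=u_t^*|_K$ is a $C_0$-semigroup, and
$$P_t(x)-c_t^*xc_t=p\,\alpha_t(x)(1-u_tu_t^*)\,p$$
is completely positive in $x$. Thus every self-similar quantum Markov semigroup
dominates a semigroup of the form $x\mapsto c_t^*xc_t$.
\end{example}

The last two examples mark the limits of Theorem \ref{main}.

\begin{example}
The measure class of the set of zeros of Brownian motion is invariant under
dilations. Consequently the product system that Tsirelson constructed from it
\cite[Sections 1 and 2]{T1}, which is of type II$_0$, is isomorphic to all of
its rescalings. Thus Corollary \ref{scaling} does not extend to type II.
\end{example}

\begin{example}
The inequality in Theorem \ref{main},(3) can be strict, even for a unital
embedding. Take $\alpha$ and $T_t$ as in Example \ref{ccr} with
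$\varphi(x)=x^{-3/4}e^{-x}$. Then $\|K_t\|_{H.S.}^2=O(t^{1/2})$ as $t\to+0$
\cite[Corollary 5.10]{I1}, and so the $C_0$-semigroups
$\bigoplus_{k\geq0}S_{2^{-k}t}$ and $\bigoplus_{k\geq0}T_{2^{-k}t}$ differ by
Hilbert-Schmidt operators. By \cite[Section 2]{IS1}, they define an
$E_0$-semigroup $\beta$ through the same formula as before.
Splitting off the first summand, we see that $\beta$ is conjugate to
$\alpha\otimes\beta^{(1/2)}$. A tensor product with a factor of type III is of
type III \cite{A3}, and so $\beta$ is of type III. Moreover, $\beta^{(2)}$ is
conjugate to $\alpha^{(2)}\otimes\beta$. For the local algebras of $\beta$, the
map $x\mapsto1\otimes x$ therefore gives a unital embedding of $\cA(0,a)$ into
$\cA(0,2a)$ that is decomposable along $h(t)=2t$.
\end{example}

\end{document}
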